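\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Tight Competitive Ratios for Network Revenue Management\\ with Limited Demand Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dynamic pricing on a network when nothing is known about demand and prices must be posted before the next customer is seen. For a single flight, Ma, Simchi-Levi, and Teo (2021) showed that the tight competitive ratio equals that of the booking limits of Ball and Queyranne (2009). On a network, customers can also substitute between products, and the known guarantees were tight only up to constant factors. We determine the tight ratio for every route map and all price sets, where a leg may be served by any number of flights. When every flight has at least $k$ seats, the ratio is within $1/k$ of the value of a one-period ``fare-splitting'' game, in which the unknown customer enters exactly like one more leg. The policy adds a freshly drawn random markup to inventory-based bid prices. The matching upper bound comes from a construction that turns any strategy of the game's adversary into a stream of utility-maximizing customers. For prices in $[1,R]$ we solve the game in closed form for every number of legs. On parallel flights the ratio is $1/2$ at $R=1$, and its reciprocal is $1+\ln(4R)-o(1)$ as $R$ grows.
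\end{abstract}

\noindent\textit{Key words:} online algorithms, competitive ratio, network revenue management, dynamic pricing

\section{Introduction}

In network revenue management, a firm sells products that draw on several shared capacities. The standard example is an airline, whose itineraries use seats on one or more flights. The classical controls for this problem are computed from a demand forecast \citep{GvR97,TvR98}.

\citet{BQ09} and \citet{LGBK08} asked what can be guaranteed with no forecast, when the firm knows only the prices it may charge. They answered this for one flight whose fare classes have independent demands. \citet{MST21} removed the independence assumption. They showed that on one flight, a firm that posts a public price, and so lets high-paying customers buy down, can achieve the same guarantee.

A network brings a second kind of substitution. A customer who would have accepted an empty flight may take a seat that a later customer needs. \citet{GNR14} and \citet{MSL20} found the tight guarantees for parallel flights when the firm knows each customer's preferences on arrival and can steer her. A firm that posts public prices cannot do this. In this paper we find its tight guarantee, for itineraries with any number of legs and with arbitrary substitution between them.

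\subsection{Network Pricing Model}\label{sec:model}

A \emph{route map} $\cN$ consists of finite sets of \emph{legs}, \emph{markets}, and \emph{itineraries}. Itinerary $j$ uses a nonempty set of legs $A_j$, belongs to a market $m_j$, and has a nonempty compact price set $\cP_j\subset(0,\infty)$. Customers substitute only within their own market, which can be thought of as an origin--destination pair. Having a single market puts no restriction on substitution.

A \emph{schedule} for $\cN$ gives each leg a nonempty finite set of \emph{flights}. Flight $i$ has $k_i$ seats. A \emph{product} $g$ is an itinerary together with one flight on each of its legs. We write $i\in g$ if $g$ uses flight $i$.

Customers $t=1,\ldots,T$ arrive in sequence, and $T$ is unknown. Customer $t$ has a valuation $V_t(g)\ge0$ for each product, which is zero outside her market. Before she arrives, the firm posts a price $p_t(g)\in\cP_j\cup\{\infty\}$ for each product $g$ of each itinerary $j$. The price must be $\infty$ if a flight of $g$ is full. The customer buys a product maximizing $V_t(g)-p_t(g)$ if this maximum is nonnegative, and otherwise leaves. Ties are broken by an arbitrary fixed rule.

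Let $\ALG$ be the revenue of a possibly randomized policy. Let $\OPT$ be the revenue of a clairvoyant firm with the same price sets. That firm gives each customer at most one product, at a feasible price not exceeding her valuation, subject to the capacities. A policy is \emph{$c$-competitive} on a schedule if $\bE[\ALG]\ge c\cdot\OPT$ for every sequence $V_1,\ldots,V_T$. The \emph{competitive ratio} of the schedule is the supremum of the achievable $c$.

We let $\CR(\cN,k)$ be the infimum of this ratio over all schedules for $\cN$ in which every flight has at least $k$ seats. For example, the route map with one leg describes parallel flights, or equivalently a retailer with many substitutable items. The route map with one two-leg itinerary describes a hub that connects inbound flights to outbound flights.

Our policies observe only the sales. Our upper bounds hold even if the firm sees all past valuations.

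\subsection{Outline of Results}

\begin{enumerate}
\item In \textbf{Section~\ref{sec:alg}} we define a one-period game with value $c^*(\cN)$. Our main result, Theorem~\ref{thm:main}, is that for every route map and every $k$,
\[
c^*(\cN)-\frac1k\ \le\ \CR(\cN,k)\ \le\ c^*(\cN).
\]
The policy is analyzed in \textbf{Section~\ref{sec:proc}} and the upper bound is proved in \textbf{Section~\ref{sec:ub}}.

\item In \textbf{Section~\ref{sec:closed}} we solve the game for itineraries with $d$ legs and prices in $[1,R]$, for all $d$ and $R$. For parallel flights the value is
\[
\frac{1}{1+\ln y+1/y},\qquad\text{where } y=\big(\sqrt R+\sqrt{R-1}\big)^2 .
\]

\item In \textbf{Section~\ref{sec:ext}} we show that $O(\varepsilon^{-2}\log(d+1))$ seats per flight suffice for a $1-\varepsilon$ fraction of the tight $d$-leg ratio, however wide the price range. We also approximate the game in polynomial time, and extend the main result to stochastic valuations and assortments.
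\end{enumerate}

The policy has a simple form:
\begin{quote}
Charge a \emph{bid price} for each seat, which rises as its flight fills, plus one \emph{random markup}, which is common to the market and is drawn afresh for each customer.
\end{quote}

The formula for parallel flights shows when it matters to know the customer. With a single fare, no public policy beats $1/2$, however large the inventories, whereas personalization achieves $1-1/e$ \citep{GNR14}. With a wide price range, the value is at least $1/(1+\ln 4R)$, against $1/(1+\ln R)$ for one flight. So unknown substitution among any number of flights costs no more than widening the price range fourfold.

The main result is a worst case over schedules, and a particular schedule with few flights may admit a better ratio. For a fixed schedule with large capacities, \textbf{Section~\ref{sec:fixed}} characterizes the ratio only up to a factor of 2.

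\section{Literature Review}

Our model is the network version of the public pricing model of \citet{MST21}. As in their work, the random prices descend from the price-skimming distribution of \citet{EM10}. We compare our results with three other lines of work.

\subsubsection*{Random markups vs.\ inventory balancing.}
\citet{GNR14} and \citet{MSL20} obtain tight large-inventory ratios for products that use one resource. Their policies choose the offer that maximizes expected revenue net of an inventory-based cost, which requires the arriving customer's choice probabilities. We use the same primal-dual accounting, in which a payment is divided between the resources and the customer. In our setting the customer's part has to be collected without knowing anything about her.

\subsubsection*{Random markups vs.\ reductions from revenue to welfare.}
Prices that rise with utilization give logarithmic welfare guarantees when capacities are large \citep{AAP93,BGN03,BN09}. \citet{AAM03} combine such an algorithm with a random price to obtain revenue, and \citet[Section~6]{BGMS11} extend this to buyers with arbitrary valuations. The idea of combining a congestion price with a random price is theirs, and these papers are the closest to our policy. Their guarantees are logarithmic and are not claimed to be tight beyond constant factors. Prior-free item pricing with small supplies is studied by \citet{BBM08} and \citet{CHK09}. Our contribution is to identify the best combination, and to prove that no pricing policy of any form does better.

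\subsubsection*{Overlapping cohorts vs.\ hard instances for online matching.}
Our upper bound retires flights in a hidden random order, as in \citet{KVV90}. We run many such processes at staggered ages, and use the customers' preferences to tie them together. For a single fare, our ratios of $1/2$ on parallel flights and $(1+o(1))/\ln d$ on long itineraries also appear in fractional online matching, under edge arrivals \citep{GKMSW19} and in hypergraphs \citep{TU24} respectively. In those models each request is visible when the decision is made. Our closed form uses a mixability theorem of \citet{WW11}, and piecewise linear dual functions like those of \citet{EP06} for sums of dependent risks.

\section{A Policy for Public Pricing on a Network}\label{sec:alg}

All measures below are finite and have bounded support in $[0,\infty)$. For such a measure $\mu$, let
\[
G_\mu(s)=\int_{[0,s]}x\dd\mu(x).
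\]
If $\mu$ is a probability measure, this is the expected revenue from posting a random price with law $\mu$ to a buyer with valuation $s$. The function $G_\mu$ is nondecreasing and right-continuous, and $G_\mu(0)=0$.

\begin{definition}[Fare-splitting game]\label{def:game}
Call the legs and markets of $\cN$ its \emph{elements}, and let $E_j=A_j\cup\{m_j\}$.
\begin{itemize}
\item A \emph{profile} $\mu$ assigns a probability measure $\mu_e$ to each element $e$. We write $G_e$ for $G_{\mu_e}$.
\item A \emph{split} $(j,r,s)$ consists of an itinerary $j$, a fare $r\in\cP_j$, and \emph{shares} $s_e\ge0$ for $e\in E_j$ that sum to $r$.
\item The value of a profile and the value of the game are
\[
c(\mu)=\inf_{(j,r,s)}\ \frac1r\sum_{e\in E_j}G_e(s_e),\qquad c^*(\cN)=\max_\mu\ c(\mu).
\]
\end{itemize}
\end{definition}

The maximum is attained. Indeed, mass above the largest fare $\bar r$ is of no use, the profiles on $[0,\bar r]$ form a weakly compact set, and $\mu\mapsto G_\mu(s)$ is upper semicontinuous.

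\begin{theorem}\label{thm:main}
For every route map $\cN$ and every integer $k\ge1$,
\[
c^*(\cN)-\frac1k\le\CR(\cN,k)\le c^*(\cN).
\]
\end{theorem}

The two inequalities follow from Theorems~\ref{thm:alg} and~\ref{thm:ub} below.

\subsection{Why Single-leg Techniques Fall Short}\label{sec:attempts}

Consider parallel flights with prices in $[1,R]$. On one flight the tight ratio is $1/q$, where $q=1+\ln R$. The price-skimming distribution earns exactly $v/q$ from each valuation $v\in[1,R]$.

\subsubsection*{Attempt 1: Booking limits or bid prices alone.}
A deterministic policy must open at price 1, since the only customer may have valuation 1. If instead she has valuation $R$, the policy earns a $1/R$ fraction of the optimum.

\subsubsection*{Attempt 2: A single-leg policy on each flight.}
Suppose that each flight independently runs the valuation tracking procedure of \citet{MST21}. A lone customer who values every flight at $R$ pays the smallest of many independent prices. The fraction earned tends to $1/R$ as the number of flights grows.

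\subsubsection*{Attempt 3: One random price for all flights and customers.}
This is optimal on one flight. Take two flights with $k$ seats each. First, $k$ customers value them at $R+1$ and $R$ respectively. Then $k$ customers value only the first flight, at $R$. The policy fills only the first flight, and earns a $1/(2q)$ fraction of the optimum.

\subsubsection*{Our procedure: Bid prices with a random markup.}
Attempt~2 suggests that the randomness should be common to all flights. Attempt~3 suggests that fuller flights should cost more. We therefore add a common random markup to a bid price for each flight.

Suppose that the clairvoyant firm sells a product at fare $r$, and that the bid prices on its legs are currently $s_\ell$. To reach bid price $s_\ell$, a flight has already earned about $G_\ell(s_\ell)$ per seat of capacity. The rest of the fare, $s_m=r-\sum_\ell s_\ell$, is room for the markup. If the markup is at most $s_m$, the customer buys \emph{something}. She pays the markup whichever product she picks, and this earns $G_m(s_m)$ in expectation. The total is the payoff in Definition~\ref{def:game}.

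\subsection{Illustration of the Procedure}

Take parallel flights with prices in $[1,2]$. By Section~\ref{sec:closed}, an optimal profile uses the same distribution for the leg and the market. It has an atom of mass about $0.40$ at $1/2$, and density proportional to $1/x$ on about $[0.29,1.71]$.

The bid price of a flight runs through the quantiles of this distribution. It rises from $0.29$ to $0.5$ over the first $18\%$ of the seats, stays there until $58\%$ are sold, and then rises to $1.71$. Suppose three flights have bid prices $0.3$, $1.2$, and $1.6$, and the markup drawn is $0.5$. Then the first is posted at the minimum price of 1, the second is posted at $1.7$, and the third is closed. The guarantee is about $0.341-1/k$, while Attempt~3 earns about $0.295$ on the instance above.

\subsection{The Procedure and its Analysis}\label{sec:proc}

Fix a profile $\mu$. For each leg $\ell$, let $\varphi_\ell(u)=\min\{x:\mu_\ell([0,x])\ge u\}$ for $u\in(0,1]$.

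\begin{algo}[Bid prices with a random markup]\label{alg:main}
Before each customer:
\begin{enumerate}
\item For each flight $i$, on leg $\ell$ and with $n_i$ seats sold, set $b_i=\varphi_\ell((n_i+1)/k_i)$ if $n_i<k_i$, and $b_i=\infty$ otherwise. Let $b(g)=\sum_{i\in g}b_i$.
\item For each market $m$, draw $U_m$ from $\mu_m$, independently of the past.
\item For each product $g$ of each itinerary $j$, post the smallest price in $\cP_j$ that is at least $b(g)+U_{m_j}$. Post $\infty$ if there is none.
\end{enumerate}
\end{algo}

In any state, let $\alpha_i=\frac1{k_i}\sum_{n=1}^{n_i}\varphi_\ell(n/k_i)$. Thus $k_i\alpha_i$ is the sum of the bid prices of the seats sold on flight $i$.

\begin{lemma}\label{lem:key}
Suppose every flight has at least $k$ seats. In every state, for every product $g$ of itinerary $j$ and every $r\in\cP_j$,
\[
G_{m_j}\big((r-b(g))^+\big)+\sum_{i\in g}\alpha_i\ \ge\ \Big(c(\mu)-\frac1k\Big)r .
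\]
\end{lemma}

\begin{proof}
We use the identity $G_\ell(s)=\int_0^1\varphi_\ell(u)\mathbf 1\{\varphi_\ell(u)\le s\}\dd u$. Since $\varphi_\ell$ is nondecreasing, the part of this integral over $(0,n_i/k_i]$ is at most $\alpha_i$.

Suppose first that some flight $i\in g$, on leg $\ell$, is full. Then $\alpha_i\ge G_\ell(r)\ge c(\mu)r$, by the split that gives the whole fare to $\ell$.

Otherwise, let $i\in g$ be on leg $\ell$, and let $0\le s<b_i$. The integrand is at most $s$ on $(n_i/k_i,(n_i+1)/k_i]$ and vanishes beyond it. Hence
\begin{equation}\label{eq:flight}
G_\ell(s)\le\alpha_i+s/k .
\end{equation}
This also holds if $s=b_i=0$. For $0<\theta<\min\{1,r/b(g)\}$, consider the split that gives $\theta b_i$ to the leg of each $i\in g$, and $r-\theta b(g)$ to the market. By \eqref{eq:flight},
\[
c(\mu)r\le G_{m_j}\big(r-\theta b(g)\big)+\sum_{i\in g}\alpha_i+\frac rk .
\]
Let $\theta$ increase to $\min\{1,r/b(g)\}$, and use the right-continuity of $G_{m_j}$.
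\end{proof}

\begin{theorem}\label{thm:alg}
On any schedule in which every flight has at least $k$ seats, Algorithm~\ref{alg:main} is $(c(\mu)-1/k)$-competitive.
\end{theorem}

\begin{proof}
Fix the valuations, and an optimal solution that sells $g_t$ at price $r_t$ to each customer $t$ in a set $\cS$. Let $b_t(\cdot)$ and $\alpha_{i,t}$ denote the values just before customer $t$. Let $U_t$ be the markup drawn for her market, and let $X_t$ indicate that she buys.

Every sale earns at least the markup plus the bid prices of the seats used. Therefore, on every sample path,
\[
\ALG\ \ge\ \sum_{t=1}^TU_tX_t+\sum_ik_i\alpha_{i,T+1}\ \ge\ \sum_{t\in\cS}\Big(U_tX_t+\sum_{i\in g_t}\alpha_{i,t}\Big).
\]
The second inequality holds because $\alpha_{i,t}$ is nondecreasing in $t$, and flight $i$ lies in at most $k_i$ of the products $g_t$.

Let $t\in\cS$ have market $m$. If $U_t\le r_t-b_t(g_t)$, then $p_t(g_t)\le r_t\le V_t(g_t)$, so $X_t=1$. Given the past, the expectation of $U_tX_t$ is therefore at least $G_m((r_t-b_t(g_t))^+)$. By Lemma~\ref{lem:key}, the term for $t$ has expectation at least $(c(\mu)-1/k)r_t$. Summing over $\cS$ completes the proof.
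\end{proof}

\section{A Matching Upper Bound for All Policies}\label{sec:ub}

A general policy can correlate prices in any way and can learn from past valuations. We now show that this does not help.

\subsection{The Adversary's Side of the Game}

Consider a list of splits $(j_h,r_h,s_h)$, $h=1,\ldots,H$, with repetitions allowed. For an element $e$, let $H_e=\{h:e\in E_{j_h}\}$ and
\begin{equation}\label{eq:lambda}
\lambda_e=\max_{x\ge0}\ x\cdot\big|\{h\in H_e:s_{h,e}\ge x\}\big| .
\end{equation}
This is the best revenue that a single price earns from buyers whose valuations are the shares of $e$.

\begin{lemma}\label{lem:dual}
For every $c>c^*(\cN)$, there is a finite list of splits with $\sum_e\lambda_e<c\sum_hr_h$.
\end{lemma}

Lemma~\ref{lem:dual} follows from the minimax theorem, and is proved in E-supplement~\ref{app:dual}. Fix such a list, and let $n_e=|H_e|$.

We want an instance in which the optimum collects the fares $r_h$, while any policy collects only $\lambda_e$ from each element. One split may call for a nearly full flight on one leg and a nearly empty flight on another, and the next split may call for the reverse. Flights at every stage of depletion must therefore be on sale at the same time. We arrange this with overlapping cohorts.

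\subsection{The Overlapping Cohorts Construction}

Fix positive integers $k$, $K$, and $W$. A \emph{block} is a set of $K$ flights on one leg, each with $k$ seats, so it has $B=Kk$ seats. Customers arrive in rounds $\tau=1,\ldots,W$.

\subsubsection*{Flights.}
Consider a leg $\ell$ with $n_\ell\ge1$. Rank the splits in $H_\ell$ by their share of $\ell$, breaking ties arbitrarily. Let the shares in this order be $\sigma_{\ell,1}\le\cdots\le\sigma_{\ell,n_\ell}$. By \eqref{eq:lambda},
\begin{equation}\label{eq:rank}
(n_\ell-a+1)\,\sigma_{\ell,a}\le\lambda_\ell\qquad\text{for }a=1,\ldots,n_\ell .
\end{equation}

The leg has one \emph{cohort} of $n_\ell$ blocks for each birth date $u=2-n_\ell,\ldots,W$. In round $\tau$, this cohort has \emph{age} $a=\tau-u+1$. So every age $1,\ldots,n_\ell$ is present in every round.

The blocks of each cohort are put in a uniformly random order, independently across cohorts. When a cohort has age $a\in\{1,\ldots,n_\ell\}$, its blocks in positions $a,\ldots,n_\ell$ are \emph{live}, and each of their flights has \emph{cost} $\sigma_{\ell,a}$. At other ages none of its blocks is live. A leg with $n_\ell=0$ has one flight with $k$ seats, which is never live.

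A product is live if all of its flights are, and then $\cost(g)$ is the sum of their costs. The costs are a device of the construction and are not paid by anyone.

\subsubsection*{Customers.}
In each round, $Bn_m$ customers arrive from each market $m$. Each of them independently draws a uniform \emph{label} $h\in H_m$ and sets $z=s_{h,m}$. Her valuations are
\[
V(g)=\begin{cases}\cost(g)+z&\text{if $g$ is live and belongs to market $m$,}\\ 0&\text{otherwise.}\end{cases}
\]

We let the firm know the construction, the currently live blocks, the customer's market, and all past labels. It does not know the current label, or the order in which the live blocks will be retired.

\subsection{Analysis of the Construction}

\begin{lemma}\label{lem:opt}
$\bE[\OPT]\ge W(B-\sqrt B/2)\sum_hr_h$.
\end{lemma}

\begin{proof}
Fix a round $\tau$ and a split $h$. On each leg $\ell\in A_{j_h}$, let $a$ be the rank of $h$ in $H_\ell$. Reserve for $(\tau,h)$ the block in position $a$ of the cohort that has age $a$ in round $\tau$. This block is live in round $\tau$, and its flights have cost $s_{h,\ell}$. A block's leg, birth date, and position determine $(\tau,h)$, so no block is reserved twice.

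A customer with label $h$ in round $\tau$ values every product of itinerary $j_h$ made from these blocks at $\sum_es_{h,e}=r_h$, which is a feasible price. If $N$ such customers arrive, we can sell to $\min\{B,N\}$ of them. The variable $N$ is binomial, with mean $B$ and variance at most $B$. Hence
\[
\bE\min\{B,N\}=B-\tfrac12\bE|N-B|\ge B-\sqrt B/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:any}
Every policy has $\bE[\ALG]\le(W+H)B\sum_e\lambda_e$.
\end{lemma}

\begin{proof}
By conditioning on its random bits, we may assume that the policy is deterministic. Prices are positive, so only live products are sold. Divide each payment into $\cost(g)$ and the \emph{margin} $p(g)-\cost(g)$.

\emph{Margins.} Consider a customer in market $m$. Let $x$ be the smallest margin posted on a live product of her market, with $x=\infty$ if none is offered. Her surplus from such a product is $z$ minus its margin. So she buys if and only if $z\ge x$, and the margin she pays is then exactly $x$. Her label is independent of $x$. By \eqref{eq:lambda}, her expected margin is at most $\lambda_m/n_m$; this is also true when $x$ is negative or infinite. The margins from market $m$ therefore total at most $WB\lambda_m$ in expectation.

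\emph{Costs.} Consider a cohort of leg $\ell$. Let $Y_a$ be the number of its seats sold in the round in which it has age $a$, with $Y_a=0$ if there is no such round. Condition on all labels, on the orders of all other cohorts, and on the first $a-1$ positions of this cohort. This determines all sales through that round. It also leaves the block in the last position uniformly distributed among the $n_\ell-a+1$ live blocks. Hence the expected number of seats sold from the last block at age $a$ is $\bE[Y_a]/(n_\ell-a+1)$. That block has $B$ seats, so by \eqref{eq:rank},
\[
\sum_{a=1}^{n_\ell}\sigma_{\ell,a}\,\bE[Y_a]\ \le\ \lambda_\ell\sum_{a=1}^{n_\ell}\frac{\bE[Y_a]}{n_\ell-a+1}\ \le\ \lambda_\ell B .
\]
Leg $\ell$ has at most $W+H$ cohorts. Adding the costs and the margins proves the lemma.
\end{proof}

\begin{theorem}\label{thm:ub}
For every $k\ge1$ and $c>c^*(\cN)$, there is a schedule for $\cN$, with $k$ seats on every flight, on which no policy is $c$-competitive. This holds even if the policy observes all past valuations.
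\end{theorem}

\begin{proof}
Take the list from Lemma~\ref{lem:dual}. By Lemmas~\ref{lem:opt} and~\ref{lem:any}, every policy satisfies
\[
\frac{\bE[\ALG]}{\bE[\OPT]}\le\frac{1+H/W}{1-1/(2\sqrt B)}\cdot\frac{\sum_e\lambda_e}{\sum_hr_h}.
\]
The right side is less than $c$ when $W$ and $B$ are large. The schedule is fixed, and the distribution of the valuations does not depend on the policy. So every policy earns less than $c\cdot\OPT$ in expectation on some sequence in the support.
\end{proof}

\section{Solving the Game}\label{sec:closed}

We now consider route maps about which we know only the set of possible prices and the maximum number of legs in an itinerary.

\begin{definition}
Let $\cP\subset(0,\infty)$ be compact and nonempty. A measure $\nu$ is a \emph{$D$-cover} of $\cP$ if $\sum_{l=1}^DG_\nu(s_l)\ge r$ whenever $s_1,\ldots,s_D\ge0$ sum to some $r\in\cP$. Let $\rho_D(\cP)$ be the minimum total mass of a $D$-cover.
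\end{definition}

The minimum exists for the same reason as in Definition~\ref{def:game}, and rescaling $\cP$ does not change it. By Fubini's theorem,
\begin{equation}\label{eq:mass}
\nu\big((0,\infty)\big)=\int_0^\infty\frac{G_\nu(s)}{s^2}\dd s=\int_0^\infty G_\nu(1/u)\dd u .
\end{equation}
For $\cP=\{r^{(1)}<\cdots<r^{(n)}\}$ and $r^{(0)}=0$, this gives
\[
\rho_1(\cP)=q(\cP):=\sum_{h=1}^n\Big(1-\frac{r^{(h-1)}}{r^{(h)}}\Big).
\]
Thus $1/\rho_1(\cP)$ is the single-flight ratio of \citet{BQ09}, and the optimal $1$-cover, once normalized, is the price-skimming distribution. The next statement says that $d$ legs and an unknown customer correspond to $D=d+1$.

\begin{proposition}\label{prop:sym}
If $|A_j|\le d$ and $\cP_j\subseteq\cP$ for all $j$, then $c^*(\cN)\ge1/\rho_{d+1}(\cP)$. Equality holds if some itinerary has $d$ legs and price set $\cP$.
\end{proposition}

\begin{proof}
Give every element the normalized optimal cover, and pad shorter splits with zeros. This proves the inequality. For equality, take an optimal profile, and let $\bar\mu$ be the average of the $d+1$ measures on the given itinerary. Averaging over the cyclic shifts of a split gives $\sum_lG_{\bar\mu}(s_l)\ge c^*(\cN)r$. So $\bar\mu/c^*(\cN)$ is a $(d+1)$-cover of $\cP$.
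\end{proof}

\begin{theorem}\label{thm:closed}
Let $d\ge1$ and $R\ge1$, and put $\psi(y)=(y+d)^2/y$. Let $y_1$ and $y_R$ be the unique solutions in $[d,\infty)$ of
\[
(y_1+d)(y_1-1)=(d+1)\,y_1\ln y_1,\qquad\psi(y_R)=R\,\psi(y_1).
\]
Then
\[
\rho_{d+1}([1,R])=1+\ln y_R+\frac d{y_R}.
\]
\end{theorem}

The proof, which also gives an optimal cover, is in E-supplement~\ref{app:closed}. Since $x\le2\ln(1+x)$ on $[0,1]$, taking $x=d/y_R$ gives
\begin{equation}\label{eq:simple}
\rho_{d+1}([1,R])\le1+\ln\big(\psi(y_1)R\big),
\end{equation}
and the gap vanishes as $d/y_R\to0$.

For $d=1$ we have $y_1=1$, $\psi(y_1)=4$, and $y_R=(\sqrt R+\sqrt{R-1})^2$. As $d\to\infty$ we have $y_1\sim d\ln d$, so
\[
\rho_{d+1}([1,R])=\ln R+\ln d+\ln\ln d+1+o(1),
\]
uniformly in $R$. Table~\ref{tbl} lists some values.

\begin{table}[ht]
\centering
\caption{Tight competitive ratios for public pricing with prices in $[1,R]$ and large capacities.}\label{tbl}
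\medskip
\begin{tabular}{|l|cccc|}
\hline
&$R=1$&$R=2$&$R=4$&$R=10$\\
\hline
One flight \citep{MST21}&1.000&0.591&0.419&0.303\\
Parallel flights ($d=1$)&0.500&0.341&0.270&0.214\\
Two legs ($d=2$)&0.364&0.273&0.226&0.186\\
Three legs ($d=3$)&0.311&0.243&0.205&0.171\\
\hline
\end{tabular}
\end{table}

\section{Extensions}\label{sec:ext}

The numbered statements in this section are proved in E-supplement~\ref{app:ext}.

\subsection{How Much Inventory Is Needed}\label{sec:inventory}

The loss of $1/k$ in Theorem~\ref{thm:main} matters when the price range is so wide that $c^*(\cN)$ is itself of order $1/k$. In that case the firm can choose a random window of fares at the start, and run Algorithm~\ref{alg:main} inside it. The inventory needed then does not depend on the prices.

\begin{theorem}\label{thm:window}
Suppose $|A_j|\le d$ and $\cP_j\subseteq\cP$ for all $j$, and let $\kappa=2+4\ln(d+1)$. Then
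\[
\CR(\cN,k)\ge\frac{1-3\sqrt{\kappa/k}}{\rho_{d+1}(\cP)} .
\]
\end{theorem}

On one flight the tight ratio holds at every inventory level. On a network, a nearly logarithmic dependence on $d$ is unavoidable. The following example is in the style of \citet{BFL96}.

There are $n>k$ customers, one fare, and one itinerary, which has a leg for each set $S$ of $k+1$ customers. So $d=\binom n{k+1}$. Each leg has a shared flight and a private flight for every customer, all with $k$ seats. Each customer is independently \emph{bad} with probability $1/2$, and wants a single product. On leg $S$, the first $k$ members of $S$ want the shared flight, and the last member wants it if the other $k$ are all bad. In all other cases a customer wants her private flight.

The customers who are not bad can all be served, so the optimum makes at least $n/2$ sales in expectation. A policy can sell nothing after selling to $k$ bad customers, and whether a customer is bad is independent of whether she buys. It therefore makes at most $2k$ sales in expectation. The ratio is at most $4k/n\le4e\,d^{-1/(k+1)}$, so a ratio of order $1/\ln d$ requires $k=\Omega(\ln d/\ln\ln d)$.

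\subsection{Computing the Profile}

\begin{proposition}\label{prop:lp}
Suppose the price sets are finite and rational. For $\varepsilon\in(0,1)$, a profile with $c(\mu)\ge(1-\varepsilon)c^*(\cN)$ can be computed by a linear program whose size is polynomial in $1/\varepsilon$ and the size of $\cN$.
\end{proposition}

\subsection{Stochastic Valuations, Personalization, and Assortments}

\citet{MST21} also allow independent random valuations, with benchmark $\bE[\OPT]$. The distribution of $V_t$ is revealed after the prices are set (public pricing) or before (personalized pricing). Theorem~\ref{thm:main} holds in both variants. The guarantee of Algorithm~\ref{alg:main} holds for every realization. In Section~\ref{sec:ub}, the valuations are independent once the cohort orders are fixed, and the firm was already told the distribution of the current customer's valuations.

A firm that sees the realization of $V_t$ before pricing may do better, but it gains at most one leg. Consider one itinerary with $d$ legs and price set $\cP$, and allow only splits whose market share is zero. The proof of Proposition~\ref{prop:sym} shows that this restricted game has value $1/\rho_d(\cP)$, and the proof of Lemma~\ref{lem:dual} applies to it unchanged. In the resulting instance $z=0$, so nothing about the current customer is hidden. Hence such a firm cannot beat $1/\rho_d(\cP)$, while public prices achieve $1/\rho_{d+1}(\cP)-1/k$.

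Theorem~\ref{thm:main} also holds for public assortments under any random-utility choice model. Here a customer has a ranked list of acceptable (product, fare) pairs in her market, and buys the first pair that is offered. The optimum may sell her any pair on her list. The policy offers every pair $(g,r)$ with $r\ge b(g)+U_{m_j}$. The proof of Theorem~\ref{thm:alg} used only that a customer buys something whenever an acceptable pair is offered, so it still applies. The upper bound applies because the customers in Section~\ref{sec:ub} are a special case.

\subsection{A Fixed Schedule}\label{sec:fixed}

Finally, fix one schedule with finite price sets, and let $1/\rho^{\mathrm{pub}}$ be its competitive ratio. We compare it with two simpler problems.
\begin{itemize}
\item In the \emph{accept/reject} problem, each customer requests one product at one fare, and the firm sees the request before deciding. Let $1/\rho^{\mathrm{AR}}$ be the competitive ratio of randomized policies for this problem on the same schedule.
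\item In the \emph{one-customer} problem, capacity plays no role. Let $\cP_m$ be the union of the price sets in market $m$, and let $\bar q=\max_mq(\cP_m)$.
\end{itemize}

\begin{theorem}\label{thm:fixed}
Let $N$ be the number of (product, fare) pairs, and suppose every flight has at least $k>2N$ seats. Then
\[
\max\{\rho^{\mathrm{AR}},\bar q\}\ \le\ \rho^{\mathrm{pub}}\ \le\ \frac{\rho^{\mathrm{AR}}}{1-2N/k}+\bar q .
\]
\end{theorem}

The additive form follows \citet{AAM03} and \citet{BGMS11}. Theorem~\ref{thm:fixed} starts from an arbitrary randomized accept/reject policy, and both of its bounds can be attained in the limit. On one flight, $\rho^{\mathrm{pub}}=\rho^{\mathrm{AR}}=\bar q$. On parallel flights with one fare, $\rho^{\mathrm{AR}}=\bar q=1$, while Section~\ref{sec:ub} with $K=1$ and large $k$ gives schedules with $\rho^{\mathrm{pub}}$ arbitrarily close to 2.

\section{Conclusion}

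We have determined the tight large-capacity competitive ratio for public pricing on every route map. Three difficulties arise in this problem: future demand is unknown, customers can buy down, and customers can switch products. Together they reduce to a game about how one fare is split. An optimal profile for that game supplies both the bid prices and the distribution of the markup.

Two questions remain open. The first is the exact ratio at small inventories, already for parallel flights with one seat each. The second concerns customers who can wait. Our policy redraws its markup, so prices move down as well as up, and a patient customer could exploit this. We do not know the tight ratio among policies whose prices never fall.

\clearpage
\appendix
\begin{center}{\Large\bf E-Companion}\end{center}

\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

For a split $\xi=(j,r,s)$, let $f_\xi(\mu)=\sum_{e\in E_j}G_e(s_e)-cr$. Among the profiles on $[0,\bar r]$, each set $\{f_\xi\ge0\}$ is weakly closed. These sets have empty intersection, because $c>c^*(\cN)$. By compactness, there is a finite set $\Xi$ of splits such that $\min_{\xi\in\Xi}f_\xi(\mu)<0$ for every such profile.

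Let $\Gamma$ be the finite set of all shares that occur in $\Xi$. The profiles supported on $\Gamma$ form a polytope, on which each $f_\xi$ is affine. By the minimax theorem, there are weights $w_\xi\ge0$ such that $\sum_\xi w_\xi f_\xi(\mu)<0$ for all of these profiles. Choosing each $\mu_e$ to be the best point mass gives
\[
\sum_e\ \max_{x\in\Gamma}\ x\sum_{\xi:\ e\in E_{j_\xi},\ s_{\xi,e}\ge x}w_\xi\ <\ c\sum_\xi w_\xi r_\xi .
\]
Each maximum is unchanged if $x$ ranges over $[0,\infty)$, since raising $x$ to the next share loses no terms. Both sides are continuous and positively homogeneous in $w$, so we may take the weights to be integers. The list with $w_\xi$ copies of each $\xi$ has the required property.\qed

\section{Proof of Theorem~\ref{thm:closed}}\label{app:closed}

Let $D=d+1$. The function $(y+d)(y-1)/y-D\ln y$ vanishes at $1$, has derivative $(y-1)(y-d)/y^2$, and tends to infinity. So it has a unique zero $y_1$ in $[d,\infty)$. We have $y_1=1$ if $d=1$, and $y_1>1$ otherwise. The function $\psi$ increases strictly to infinity on $[d,\infty)$, so $y_R$ is well defined and $y_R\ge y_1$. Write $\Psi=\psi(y_1)$.

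\subsubsection*{A cover of the stated mass.}
For $r>0$ and $y\ge1$, let $a=r/(y+d)$, and let $\omega_{r,y}$ be the measure with density $1/x$ on $[a,ya]$. It has mass $\ln y$, and $G_{\omega_{r,y}}(s)=\min\{\max\{s,a\},ya\}-a$. For all $s_1,\ldots,s_D\ge0$,
\begin{equation}\label{eq:ramp}
\sum_lG_{\omega_{r,y}}(s_l)\ \ge\ \min\Big\{\sum_ls_l,\ r\Big\}-\frac{Dr}{y+d}.
\end{equation}
Indeed, if some $s_l\ge ya$, then its term alone equals $(y-1)a=r-Da$. Otherwise each term is at least $s_l-a$.

Next we construct a measure $\nu_1$ of mass $\Psi/D$ such that $\sum_lG_{\nu_1}(s_l)\ge1$ whenever $\sum_ls_l\ge1$. If $d=1$, take an atom of mass 2 at $1/2$. If $d\ge2$, take
\[
\nu_1=\frac{y_1+d}{y_1-1}\,\omega_{1,y_1}.
\]
The inequality follows from \eqref{eq:ramp}. The mass is $(y_1+d)\ln y_1/(y_1-1)$, which equals $\Psi/D$ by the equation defining $y_1$.

By \eqref{eq:ramp}, the measure
\[
\nu=\omega_{R,y_R}+\frac{DR}{y_R+d}\,\nu_1
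\]
is a $D$-cover of $[1,R]$. Its mass is $\ln y_R+R\Psi/(y_R+d)=\ln y_R+1+d/y_R$.

\subsubsection*{No cover has smaller mass.}
Let $\nu$ be any $D$-cover of $[1,R]$, and let $G=G_\nu$. Since $G$ is nondecreasing,
\begin{equation}\label{eq:cover}
\sum_lG(s_l)\ge\min\Big\{\sum_ls_l,\ R\Big\}\qquad\text{whenever }\sum_ls_l\ge1 .
\end{equation}
By \eqref{eq:mass}, the mass of $\nu$ is at least $\int_0^\Psi G(1/u)\dd u$. Put $a=1/(y_1+d)$ and $b=y_1a$, so that $b+da=1$ and $1/a+d/b=\Psi$. We split the integral at $1/b$ and $1/a$.

The map $u\mapsto\Psi-du$ sends $(0,1/b)$ onto $(1/a,\Psi)$. So the two outer parts sum to
\[
\int_0^{1/b}\Big[G\Big(\frac1u\Big)+d\,G\Big(\frac1{\Psi-du}\Big)\Big]\dd u .
\]
Substitute $u=\Psi/(y+d)$, where $y$ ranges over $(y_1,\infty)$. The $D$ arguments of $G$, counted with multiplicity, sum to $\psi(y)/\Psi\ge1$. By \eqref{eq:cover}, the outer parts are at least
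\[
\int_{y_1}^\infty\min\Big\{\frac{\psi(y)}\Psi,\ R\Big\}\frac{\Psi}{(y+d)^2}\dd y
=\ln\frac{y_R}{y_1}+\frac{R\Psi}{y_R+d}
=\ln\frac{y_R}{y_1}+1+\frac d{y_R}.
\]

It remains to show that the middle part is at least $\ln y_1$. This is trivial for $d=1$, so let $d\ge2$. We use the following result.
\begin{quote}
\textbf{Mixability theorem} \citep{WW11}. Suppose that a distribution on $[a,b]$ has a monotone density, and that its mean $\bar x$ satisfies $a+(b-a)/D\le\bar x\le b-(b-a)/D$. Then there are random variables $S_1,\ldots,S_D$, each with this distribution, such that $S_1+\cdots+S_D=D\bar x$ almost surely.
\end{quote}
The interval $[1/b,1/a]$ has length $(y_1+d)(y_1-1)/y_1=D\ln y_1$. If $u$ is uniform on it, then $S=1/u$ has a decreasing density on $[a,b]$, and
\[
\bE[S]=\frac{\ln(b/a)}{D\ln y_1}=\frac1D=a+\frac{b-a}D .
\]
The mixability theorem gives $D$ copies of $S$ that sum to 1. By \eqref{eq:cover}, $D\,\bE[G(S)]\ge1$. The middle part equals $D\ln y_1\cdot\bE[G(S)]$, so it is at least $\ln y_1$.\qed

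\section{Proofs from Section~\ref{sec:ext}}\label{app:ext}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $D=d+1$ and $\rho=\rho_D(\cP)$. We may assume $3\sqrt{\kappa/k}<1$. If $\rho\le\sqrt{\kappa k}$, then $1/\rho-1/k\ge(1-\sqrt{\kappa/k})/\rho$, and the claim follows from Theorem~\ref{thm:alg} and Proposition~\ref{prop:sym}. Otherwise let $n=\lceil\rho/\sqrt{\kappa k}\rceil$ and $w=\rho/n$, so that $\sqrt{\kappa k}/2\le w\le\sqrt{\kappa k}$.

\emph{A preliminary bound.} An atom of mass $D$ at $1/D$ is a $D$-cover of $\{1\}$. Theorem~\ref{thm:closed} and the equation for $y_1$ give $\rho_D(\{1\})=\psi(y_1)/D$. Hence $\psi(y_1)\le D^2$, and by \eqref{eq:simple},
\begin{equation}\label{eq:patch}
\rho_D([x,D^2x])\le1+4\ln D=\kappa-1\qquad\text{for all }x>0 .
\end{equation}

\emph{The windows.} Let $\nu$ be an optimal cover of $\cP$. Write it as the image of Lebesgue measure on $(0,\rho]$ under a nondecreasing function $\varphi$. For $h=0,\ldots,n$, let $x_h=\int_0^{hw}\varphi(u)\dd u$. For $h\ge1$, let $\cP^h=\cP\cap[x_{h-1},x_h]$, and let $\nu_h$ be the image of Lebesgue measure on $((h-1)w,hw]$. The windows $\cP^h$ have union $\cP$, because $x_n\ge G_\nu(\max\cP)\ge\max\cP$.

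We claim that each nonempty window has $\rho_D(\cP^h)\le w+\kappa$. The set $\{u:\varphi(u)\le s\}$ is an initial interval, so
\[
G_{\nu_h}(s)\ge\min\{G_\nu(s),x_h\}-x_{h-1}.
\]
Let $s_1,\ldots,s_D\ge0$ sum to $r\in\cP^h$. Since $r\le x_h$,
\[
\sum_lG_{\nu_h}(s_l)\ \ge\ \min\Big\{\sum_lG_\nu(s_l),\ x_h\Big\}-Dx_{h-1}\ \ge\ r-Dx_{h-1}.
\]
If $x_{h-1}=0$, then $\nu_h$ is already a cover of $\cP^h$. Otherwise add to it an optimal cover of $[x_{h-1},D^2x_{h-1}]$ and a unit atom at $Dx_{h-1}$. The first addition handles all $r\le D^2x_{h-1}$. For larger $r$, some share exceeds $Dx_{h-1}$, so the atom supplies the missing $Dx_{h-1}$. By \eqref{eq:patch}, the total mass is at most $w+\kappa$.

\emph{The policy.} Choose $h$ uniformly from $\{1,\ldots,n\}$. Run Algorithm~\ref{alg:main} with price sets $\cP_j\cap\cP^h$, giving every element the normalized optimal cover of $\cP^h$. Itineraries left with no price are closed. Let $\OPT_h$ be the optimum under these price sets. Then $\sum_h\OPT_h\ge\OPT$, since each sale of an optimal solution lies in some window. Theorem~\ref{thm:alg} shows that the policy is competitive with ratio
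\[
\frac1n\Big(\frac1{w+\kappa}-\frac1k\Big)
=\frac1\rho\Big(\frac w{w+\kappa}-\frac wk\Big)
\ge\frac1\rho\Big(1-\frac\kappa w-\frac wk\Big)
\ge\frac{1-3\sqrt{\kappa/k}}\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
Let $D=\max_j|E_j|$ and $n=\lceil D/\varepsilon\rceil$. Let $\Gamma$ consist of the numbers $ar/n$, for all fares $r$ and $a=0,\ldots,n$. Maximize $c$ over the profiles supported on $\Gamma$, subject to
\[
\sum_{e\in E_j}G_e(a_er/n)\ge cr
\]
for all $j$, all $r\in\cP_j$, and all nonnegative integers $(a_e)_{e\in E_j}$ that sum to $n-D$.

The shares of any split dominate some such vector $(a_er/n)$. So a feasible solution has $c(\mu)\ge c$. Conversely, take an optimal profile on $[0,\bar r]$ and multiply all of its random prices by $\theta=1-D/n\ge1-\varepsilon$. This replaces $G_e(s)$ by $\theta G_e(s/\theta)$, so the constraints hold with $c=\theta c^*(\cN)$. Rounding the prices up to $\Gamma$ does not decrease any $G_e$ at points of $\Gamma$. The optimal value is therefore at least $(1-\varepsilon)c^*(\cN)$.

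For fixed $(j,r)$, form a layered graph with one step for each $e\in E_j$, whose nodes record the partial sums of the $a_e$. The step $a_e$ has length $G_e(a_er/n)$, which is linear in the profile. The constraints say that every path from sum $0$ to sum $n-D$ has length at least $cr$. Using node potentials, this is expressed by $O(Dn^2)$ linear inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
\emph{The first inequality.} Represent a request $(g,r)$ by a customer who values $g$ at $r$ and everything else at zero. Given a pricing policy, accept the request when this customer would buy. This earns at least as much as the pricing policy, and the two optima agree. Hence $\rho^{\mathrm{AR}}\le\rho^{\mathrm{pub}}$.

Next, consider a lone customer who values every product in market $m$ at $r\in\cP_m$. Then $\OPT=r$. The policy earns $G_\mu(r)$, where $\mu$ is the law of the lowest price posted in that market, restricted to finite values. If the policy is $c$-competitive with $c>0$, then $\mu/c$ is a $1$-cover of $\cP_m$. Hence $q(\cP_m)\le\rho^{\mathrm{pub}}$.

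\emph{The second inequality.} Take an accept/reject policy that is $(1/\rho)$-competitive. Let $\varepsilon=2N/k$ and $\bar k=\max_ik_i$. We feed this policy a sequence of virtual requests. For a pair $\pi=(g,r)$, let $x_\pi$ be the expected number of requests for $\pi$ that it accepts on the sequence fed so far, where the expectation is over its own randomness only. Feeding a request for $\pi$ increases $x_\pi$ by an amount in $[0,1]$ and changes no other coordinate. The vector $x$ always respects the capacities.

Let $n_\pi$ be the number of real sales of $\pi$, and let $L_\pi=\lfloor(1-\varepsilon)x_\pi\rfloor+2$. Call $\pi$ \emph{open} if $n_\pi<L_\pi$, and \emph{closed} otherwise. The pricing policy is as follows.
\begin{enumerate}
\item Before each customer, draw $U_m$ from the price-skimming distribution of $\cP_m$, for each market $m$. For each product in market $m$, post its lowest open fare that is at least $U_m$, or $\infty$ if there is none.
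\item After a sale of $\pi$, feed requests for $\pi$ one at a time, for as long as $n_\pi=L_\pi$ and fewer than $\bar k$ requests for $\pi$ have been fed in total.
\end{enumerate}
The limits $L_\pi$ of the pairs that use flight $i$ sum to at most $(1-\varepsilon)k_i+2N\le k_i$. So the policy is feasible. A pair that is still closed after step~2 has been fed $\bar k$ times, and it stays closed.

Just before $\pi$ is fed, we have $n_\pi=L_\pi\ge(1-\varepsilon)(x_\pi+1)$. Hence $n_\pi\ge(1-\varepsilon)x_\pi$ at all times. Writing $r_\pi$ for the fare of $\pi$, it follows that $\ALG\ge(1-\varepsilon)\sum_\pi r_\pi x_\pi$ at the end of every sample path.

Fix an optimal solution. Write $\OPT=\OPT_{\mathrm{open}}+\OPT_{\mathrm{closed}}$, according to whether the pair it sells to a customer is open or closed when she arrives. The two terms are random.

The sales counted in $\OPT_{\mathrm{closed}}$ form a feasible offline solution for the final virtual sequence, because each closed pair was requested $\bar k$ times. The accept/reject guarantee holds for every fixed sequence. So, on every sample path,
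\[
\OPT_{\mathrm{closed}}\le\rho\sum_\pi r_\pi x_\pi\le\frac\rho{1-\varepsilon}\,\ALG .
\]

Now suppose that the optimal pair $(g,r)$ of a customer in market $m$ is open when she arrives. Whenever $U_m\le r$, she buys something and pays at least $U_m$. Her expected payment, given the past, is therefore at least $r/q(\cP_m)$. Summing over customers gives $\bE[\OPT_{\mathrm{open}}]\le\bar q\,\bE[\ALG]$.

Adding the two bounds gives $\OPT\le(\rho/(1-\varepsilon)+\bar q)\,\bE[\ALG]$. Letting $\rho$ decrease to $\rho^{\mathrm{AR}}$ completes the proof.
\end{proof}

\end{document}
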